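\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Wel}{\textsc{Welfare}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\Util}{\textsc{Util}}
\newcommand{\DPoA}{\textsc{DPoA}}

\title{A Short Proof of the Distributional Price of Anarchy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bids placed in an auction can certify that its outcome is nearly efficient, even though the bidders' values are hidden. Hoy, Nekipelov and Syrgkanis proved that in any single-dimensional auction, optimal welfare is at most $\mu/(1-e^{-\mu})$ times equilibrium welfare, where $\mu$ depends only on the distribution of bids. We prove their theorem by integrating the best-response inequality once, over the fixed interval $[e^{-\mu},1]$. The proof has no optimization step, no randomized bid and no inverse allocation curve. It also applies directly to empirical bid data, where it gives a finite-sample guarantee without a Lipschitz assumption.
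\end{abstract}

\section{Introduction}

The price of anarchy \cite{KP99} measures how much welfare is lost to strategic behavior. For auctions it is usually bounded without solving for equilibrium, by the smoothness method of Syrgkanis and Tardos \cite{ST13} or by its decomposition into value covering and revenue covering, due to Hartline, Hoy and Taggart \cite{HHT14}. Recent accounts of this decomposition, under the names individual and competitive efficiency, appear in \cite{HHT23,H26,HSV26}.

Worst-case bounds ignore what an auctioneer can observe. Hoy, Nekipelov and Syrgkanis \cite{HNS} replaced the worst-case revenue covering parameter by a number $\mu$ computed from the bid distribution. Their main theorem bounds the inefficiency of every equilibrium consistent with that distribution by $\mu/(1-e^{-\mu})$.

Two routes to bounds of this form are standard. The first constructs a random bid with a density tailored to the bidder's value \cite{ST13}. The second bounds a bidder's threshold prices by an envelope, computes the area under the envelope, and minimizes the result over her possible utilities \cite{HHT14,HNS,HTW18}. The paper \cite{HNS} takes the first route for the first-price auction and the second for the general theorem.

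We show that neither construction is needed. Suppose a bidder with value $v$ and equilibrium utility $u$ can obtain allocation $z$ at unit price $\tau(z)$. Then $v\le \tau(z)+u/z$. This inequality is the starting point of the second route, and it is not ours. Our observation is that its integral over $[e^{-\mu},1]$, summed over the optimal allocation, is already the theorem. We do not know of an earlier use of this shortcut. The definitions, the bound and the accounting of welfare as utility plus revenue all come from the works above.

\section{Preliminaries}

There are $n$ bidders and a set $\X\subseteq[0,1]^n$ of feasible allocations. Bidder $i$ has a value $v_i\in[0,H]$ per unit, and the value profile $\mathbf v$ is drawn from a product distribution $\mathbf F$. An auction maps a bid profile $\mathbf b\in\B^n$ to an allocation $(X_i(\mathbf b))_i\in\X$ and payments $(P_i(\mathbf b))_i$. Bidder $i$ gets utility $v_iX_i(\mathbf b)-P_i(\mathbf b)$. Strategies $\sigma_i$ from values to bids form a \emph{Bayes-Nash equilibrium} if each $\sigma_i(v_i)$ maximizes this utility in expectation over the other bids. We write $u_i(v_i)$ for the maximum, and set
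\[
\Opt=\E\Big[\max_{y\in\X}\sum_i v_iy_i\Big],\qquad
\Wel=\E\Big[\sum_i v_iX_i(\sigma(\mathbf v))\Big],\qquad
\Util=\E\Big[\sum_i u_i(v_i)\Big].
\]
With $\Rev$ denoting the expected total payment, $\Wel=\Util+\Rev$.

\paragraph{Sign conventions.} Payments are nonnegative, and participation is voluntary, so $u_i(v_i)\ge0$. Both conventions are implicit in \cite{HNS}, whose proof uses nonnegative prices and takes the logarithm of $u_i(v_i)/v_i$. The theorem is false if either is dropped (Appendix~\ref{app:signs}).

\section{The Distributional Price of Anarchy}

Fix an auction and a bid distribution $\D$. As in \cite{HNS}, we look at the worst equilibrium that could have produced $\D$.

\begin{definition}[Distributional Price of Anarchy \cite{HNS}]
$\DPoA(\D)$ is the supremum of $\Opt/\Wel$ over all $\mathbf F$ and all Bayes-Nash equilibria $\sigma$ for $\mathbf F$ such that $\sigma(\mathbf v)$ has distribution $\D$.
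\end{definition}

\paragraph{What the bids determine.} The distribution $\D$ determines $\Rev$, which we take to be positive since the bound divides by it. It also determines the expected allocation and payment of each bid:
\[
x_i(b)=\E_{\mathbf b\sim\D}[X_i(b,\mathbf b_{-i})],\qquad
p_i(b)=\E_{\mathbf b\sim\D}[P_i(b,\mathbf b_{-i})].
\]
The only consequence of equilibrium that we use is
\begin{equation}\label{eq:br}
v_i\,x_i(b)-p_i(b)\le u_i(v_i)\qquad\text{for every bid } b.
\end{equation}

\section{Proving the Bound}

We first show the idea on the first-price auction. The general proof does not depend on this example.

\subsection{Example: The First-Price Auction}

Suppose one item is sold and the bid distributions are atomless. Let $q_i(z)$ be the $z$-quantile of the highest bid among the opponents of bidder $i$. Bidding $q_i(z)$ wins with probability $z$, so \eqref{eq:br} gives $v_i\le q_i(z)+u_i(v_i)/z$. Integrate over $[1/e,1]$. The integral of $1/z$ is $1$. The integral of $q_i$ is at most the expected highest opposing bid, and hence at most $\Rev$. Therefore
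\[
(1-1/e)\,v_i\le \Rev+u_i(v_i).
\]
Applying this to the bidder with the highest value and taking expectations gives $(1-1/e)\Opt\le\Rev+\Util=\Wel$, the guarantee of \cite{ST13}.

\subsection{Arbitrary Single-Dimensional Auctions}

In a general auction the quantile is replaced by the lowest unit price of an allocation of at least $z$. Following \cite{HNS}, we assume that each bidder has a bid with $x_i(b)=1$, so these prices are finite.

\begin{definition}[Thresholds \cite{HNS}]\label{def:thr}
For $z\in(0,1]$, let
\[
\tau_i(z)=\inf_{b:\,x_i(b)\ge z}\frac{p_i(b)}{x_i(b)},\qquad
T_i=\int_0^1\tau_i(z)\,dz,\qquad
\bT=\max_{y\in\X}\sum_i T_i\,y_i .
\]
\end{definition}

Each $\tau_i$ is nonnegative and nondecreasing, so the integrals exist. Write $\rho(\mu)=\mu/(1-e^{-\mu})$, with $\rho(0)=1$ by continuity.

\begin{theorem}[{\cite[Theorem 2]{HNS}}]\label{thm:main}
Every single-dimensional auction and every bid distribution $\D$ satisfy
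\[
\DPoA(\D)\le\rho(\mu),\qquad\text{where }\mu=\bT/\Rev .
\]
\end{theorem}

\begin{proof}
Fix an equilibrium that produces $\D$ and a value profile $\mathbf v$, and write $u_i=u_i(v_i)\ge0$. If $x_i(b)\ge z>0$, then dividing \eqref{eq:br} by $x_i(b)$ gives $v_i\le p_i(b)/x_i(b)+u_i/z$. Taking the infimum over such $b$,
\begin{equation}\label{eq:point}
v_i\le\tau_i(z)+\frac{u_i}{z}.
\end{equation}
Integrate over $z\in[e^{-\mu},1]$. Since $\tau_i\ge0$ and $\int_{e^{-\mu}}^1dz/z=\mu$,
\begin{equation}\label{eq:int}
(1-e^{-\mu})\,v_i\le T_i+\mu\,u_i .
\end{equation}
Multiply by $y_i\le1$, where $y\in\X$ is optimal for $\mathbf v$, then sum over $i$ and take expectations:
\begin{equation}\label{eq:end}
(1-e^{-\mu})\,\Opt\le\bT+\mu\,\Util=\mu\,(\Rev+\Util)=\mu\,\Wel .
\end{equation}
This is the claim for $\mu>0$. If $\mu=0$, then $\bT=0$, so the same lines give $(1-e^{-\lambda})\Opt\le\lambda\,\Wel$ for every $\lambda>0$, and we let $\lambda\to0$.
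\end{proof}

The endpoint $e^{-\mu}$ is simply the one that gives $\Util$ the same coefficient as $\Rev$ in \eqref{eq:end}.\footnote{A footnote of \cite{HNS} allows bidder $i$ a largest attainable allocation $m_i\in(0,1]$. When $y_i\le m_i$ for all $y\in\X$, this case has the same proof: put $T_i=m_i^{-1}\int_0^{m_i}\tau_i$, integrate \eqref{eq:point} over $[e^{-\mu}m_i,m_i]$, and multiply by $y_i/m_i\le 1$.}

\paragraph{Comparison with the envelope argument.} Inequality \eqref{eq:int} is the value covering lemma of \cite{HNS}, which adapts \cite{HHT14}. To get there from \eqref{eq:point}, that proof introduces the envelope $\max\{0,v-u/z\}$ and evaluates its integral as $v-u+u\ln(u/v)$. It then normalizes by $v$, invokes the convexity of $t+(1-t+t\ln t)/\mu$, and solves the first-order condition for the worst ratio $t=u/v$. The first-price analysis in \cite{HTW18} likewise integrates from a point that depends on the bidder and then minimizes. The minimization is needed only because the range of integration moves with the bidder. On a fixed range the bound stays linear in $v$ and $u$, so nothing is left to optimize. The cases $u=0$ and $v=0$ also need no attention.

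\paragraph{Comparison with the randomized deviation.} The smoothness proof \cite{ST13}, in the form used in \cite[Lemma 1]{HNS}, draws a bid from $[0,(1-e^{-\mu})v]$ with density $1/(\mu(v-b))$. It averages over prices, whereas $T_i$ is an average over allocations. To use it in a general auction, one must invert $\tau_i$, match each price to an actual bid, and identify the area above the inverted curve with $T_i$. Our proof can be viewed as the same tradeoff with the two axes exchanged. It integrates in the variable that defines $T_i$, so those three steps disappear, and the infimum in $\tau_i$ need not be attained.

\section{The Bound from Samples}\label{sec:samples}

Theorem~\ref{thm:main} is now proved, and this section records a by-product. Given $N$ independent samples from $\D$, define $\hat x_i$, $\hat p_i$ and $\widehat{\Rev}$ by sample averages. Compute $\hat\bT$ from $\hat x_i$ and $\hat p_i$ by Definition~\ref{def:thr}, and put $\hat\mu=\hat\bT/\widehat{\Rev}$. If $\widehat{\Rev}=0$, the bounds below are read as vacuous.

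The analysis in \cite{HNS} controls the error in each estimated threshold, and for this it assumes that payment is a Lipschitz function of allocation. We need no such control. Inequality \eqref{eq:br} holds for the empirical curves up to a small slack, so the proof above can be run on those curves.

\begin{corollary}\label{cor:samples}
Suppose that $H|\hat x_i(b)-x_i(b)|+|\hat p_i(b)-p_i(b)|\le\varepsilon$ for all $i$ and $b$, and that $\widehat{\Rev}\le\Rev+n\varepsilon$. Then every equilibrium that produces $\D$ satisfies
\[
\Opt\le\rho(\hat\mu)\,(\Wel+2n\varepsilon)
\qquad\text{and}\qquad
\frac{\Opt}{\Wel}\le\rho(\hat\mu)+\frac{2n\varepsilon\,\rho(\mu)}{\Rev}.
\]
If payments lie in $[0,H]$, and the classes $\{X_i(b,\cdot)\}_{b\in\B}$ and $\{P_i(b,\cdot)\}_{b\in\B}$ have Rademacher complexity at most $R_N$ on every sample of size $N$, then the hypothesis holds with probability at least $1-\delta$ for
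\[
\varepsilon=2(H+1)R_N+2H\sqrt{2\ln(12n/\delta)/N}.
\]
\end{corollary}

The proof is in Appendix~\ref{app:samples}. Theorem 7 of \cite{HNS} concerns auctions with $R_N=O(\sqrt{\log N/N})$. For these the corollary gives the same $\tilde O(n/\sqrt N)$ error term, without the Lipschitz assumption and with the dependence on $\Rev$ made explicit. We take the bound on $R_N$ as a hypothesis. We also make no claim that $\hat\mu$ converges to $\mu$, since the welfare guarantee does not require it.

\appendix

\section{Omitted Proof from Section~\ref{sec:samples}}\label{app:samples}

\begin{proof}[Proof of Corollary~\ref{cor:samples}]
A bid with $x_i(b)=1$ has $\hat x_i(b)=1$ almost surely, so the empirical thresholds are finite. By \eqref{eq:br} and $v_i\le H$, every bid satisfies $v_i\hat x_i(b)-\hat p_i(b)\le u_i(v_i)+\varepsilon$. Repeating \eqref{eq:point}--\eqref{eq:end} with the empirical curves and with $u_i+\varepsilon$ in place of $u_i$ gives
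\[
\Opt\le\rho(\hat\mu)\,(\widehat{\Rev}+\Util+n\varepsilon)\le\rho(\hat\mu)\,(\Wel+2n\varepsilon).
\]
This is the first bound. If $\rho(\hat\mu)\ge\rho(\mu)$, the second bound follows from Theorem~\ref{thm:main}. Otherwise, divide the first bound by $\Wel$, and use $\rho(\hat\mu)<\rho(\mu)$ and $\Wel\ge\Rev$ in the error term.

For the last statement, the Rademacher complexity of a class $\mathcal G$ on a sample $Z_1,\dots,Z_N$ is $\E_s\sup_{g\in\mathcal G}\frac1N\sum_t s_tg(Z_t)$, where the $s_t\in\{\pm1\}$ are independent uniform signs. We use \cite[Theorem 26.5]{SB14}, applied to $\mathcal G$ and $-\mathcal G$: if this complexity is always at most $R_N$ and $|g|\le c$ for all $g\in\mathcal G$, then for an i.i.d.\ sample, with probability at least $1-\eta$,
\[
\sup_{g\in\mathcal G}\Big|\frac1N\sum_t g(Z_t)-\E g\Big|\le2R_N+c\sqrt{2\ln(4/\eta)/N}.
\]
Take $\eta=\delta/(3n)$. Apply this to the $n$ allocation classes with $c=1$, and to the $n$ payment classes with $c=H$. Total payment lies in $[0,nH]$, so Hoeffding's inequality gives $\widehat{\Rev}-\Rev\le nH\sqrt{\ln(1/\eta)/(2N)}\le n\varepsilon$ with probability at least $1-\eta$. A union bound over these $2n+1\le 3n$ events completes the proof.
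\end{proof}

\section{The Sign Conventions Are Necessary}\label{app:signs}

Take one bidder with value $1$ and $\X=[0,1]$, so $\Opt=1$. Her bids select (allocation, payment) pairs from a menu.

\paragraph{Negative utility.} On the menu $\{(0,1),(1,2)\}$ both options have utility $-1$, so choosing the first is an equilibrium. Then $\mu=2$, but $\Wel=0$.

\paragraph{Negative payments.} On the menu $\{(0,0),\,(\tfrac1{100},-\tfrac6{25}),\,(\tfrac12,\tfrac14),\,(1,\tfrac34)\}$ the last three options have utility $\tfrac14$, so choosing $(\tfrac12,\tfrac14)$ is an equilibrium. Here $\bT=-0.24+0.245+0.375=0.38$ and $\mu=1.52$. Thus $\rho(\mu)<1.95$, while $\Opt/\Wel=2$.

\end{document}
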